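# The Exact Wasserstein GAN is Minimax Optimal for Twice Differentiable Generators in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wasserstein GAN in its original form. The discriminator ranges over all 1-Lipschitz functions, so that the generator minimizes the distance $W_1$ to the empirical measure. The best rate known for this estimator is that of the empirical measure, $n^{-1/d}$ in intrinsic dimension $d$, and faster rates have been attributed to the use of weaker discriminators. We consider targets that are push-forwards of the uniform law on the torus $\mathbb T^d$ by an embedding with Lipschitz differential. For $d\ge16$, we prove that the exact Wasserstein GAN converges at the minimax rate $n^{-2/(d+2)}$, up to logarithmic factors. We also show that additional smoothness cannot bring its worst-case error below $n^{-(2d+1)/d^2}$, and that the rate falls back to $n^{-1/d}$ without a lower bound on the reach. The main step is a quantitative homogenization of the $W_1$ transport problem between a measure and its sample.

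## 1. Introduction

Let $\mu_n$ be the empirical measure of $n$ independent observations $X_1,\dots,X_n$ from a probability $\mu$ on $\mathbb R^p$. Let $U$ be uniform on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and write $g_{\#U}$ for the law of $g(U)$. Given a class $\mathcal G$ of generators, the Wasserstein GAN of Arjovsky, Chintala and Bottou (2017) is

$$\hat g\in\operatorname*{arg\,min}_{g\in\mathcal G}\ \sup_{D\in \mathrm{Lip}_1}\Big\{\mathbb E D(g(U))-\frac1n\sum_{i=1}^nD(X_i)\Big\}=\operatorname*{arg\,min}_{g\in\mathcal G}\ W_1(g_{\#U},\mu_n).\tag{1.1}$$

We call (1.1) the *exact* WGAN, to distinguish it from versions with a smaller class of discriminators.

If $\mu$ has a bounded density on a compact manifold of dimension $d\ge3$, then $W_1(\mu,\mu_n)$ is of order $n^{-1/d}$ (Dudley, 1969). The triangle inequality passes this rate on to (1.1). The minimax rate for a generator of smoothness $\beta+1$ is the faster $n^{-(\beta+1)/(2\beta+d)}$.

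Stéphanovitch, Aamari and Levrard (2023), referred to below as [SAL], attain the minimax rate with a GAN whose discriminators are too few to separate a smooth law from its sample. They attribute the gain to this restriction, and take $n^{-1/d}$ to be the rate of the unrestricted method. This agrees with the view that Wasserstein GANs succeed because they approximate $W_1$ poorly (Stanczuk et al., 2021; see also Arora et al., 2017).

However, a large value of a loss does not imply a large error of its minimizer. Lee, Kwon and Chae (2022, Section 4) point out that (1.1) might improve on the empirical measure, and leave the question open. We answer it in high dimension.

### Main contributions

- **Optimality (Theorem 2.2).** On the manifold model of [SAL] with $d\ge16$, the exact WGAN satisfies
$$\mathbb E\,W_1(\hat g_{\#U},\mu)\le C(\log n)^C\,n^{-2/(d+2)}.$$
This is the minimax rate for $\beta=1$. The exponent is almost twice that of the empirical measure to which the estimator is fitted.
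- **Saturation (Theorem 2.3).** For some infinitely smooth targets, the error is at least of order $n^{-(2d+1)/d^2}$ for every class of generators stable under contraction. Optimality is therefore lost beyond $\beta=1+O(1/d)$.
- **The role of the reach (Theorem 2.4).** For general smooth push-forwards, the rate $n^{-1/d}$ cannot be improved.

The first result rests on a two-scale expansion of the Wasserstein loss (Theorem 4.3). It shows that the part of the loss of order $n^{-1/d}$ is common to all good generators, to a relative accuracy close to $n^{-2/d}$.

### Organization of the paper

Section 2 states the results and compares them with earlier work. Section 3 gives deterministic stability estimates for the $W_1$ transport problem, and Section 4 builds the two-scale expansion. Section 5 proves the upper bound and Section 6 the two lower bounds. The auxiliary statements are proved in the appendices.

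## 2. Main results and comparison with other works

### 2.1. Notation

The symbol $|\cdot|$ denotes the Euclidean norm, the induced distance on $\mathbb T^d$, or the volume of a set. We put
$$h=n^{-1/d},\qquad \delta=n^{-1/(d+2)}.$$
For $K\ge1$, let $\mathrm{Emb}_K$ be the set of maps $g:\mathbb T^d\to\mathbb R^p$ such that, for all $u,v$,
$$K^{-1}|u-v|\le|g(u)-g(v)|\le K|u-v|,\qquad \|\nabla g(u)-\nabla g(v)\|\le K|u-v|.$$

Constants $C$ depend only on $d,p,K$. We write $A\lesssim B$ for $A\le C(\log n)^CB$. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. An event has *overwhelming probability* if its complement has negligible probability. In the proofs, $n$ is large.

Fix a smooth probability density $\kappa$ supported in the unit ball of $\mathbb R^d$. For a function $f$, we write $f^{[s]}$ for its convolution with $s^{-d}\kappa(\cdot/s)$.

### 2.2. Overview of the main results

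#### 2.2.1. A manifold model

**Model 1.** The target is $\mu=g^\star_{\#U}$ for some $g^\star\in\mathrm{Emb}_K$.

The manifold model of [SAL] assumes that $g^\star$ is injective and has smoothness $\beta+1\ge2$, with lower bounds on its differential and on the reach of its image. It is contained in Model 1 after a change of $K$. For $K$ large, the minimax risk is at least of order $n^{-2/(d+2)}$ (Tang and Yang, 2023; see [SAL]).

**Definition 2.1.** A class $\mathcal G\subset\mathrm{Emb}_K$ is *regular* if $\|\nabla^kg\|_\infty\le K\delta^{2-k}$ for all $g\in\mathcal G$ and $2\le k\le d+1$.

Thus the generators have no detail finer than $\delta$, which is also the resolution of the generators of [SAL] for $\beta=1$.

**Theorem 2.2.** *Let $d\ge16$ and let $\mu$ satisfy Model 1. Let $\mathcal G$ be a regular class containing some $\bar g$ with $\|\bar g-g^\star\|_\infty\le K\delta^2$. Suppose that the estimator $\hat g\in\mathcal G$ satisfies*
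$$W_1(\hat g_{\#U},\mu_n)\le\inf_{g\in\mathcal G}W_1(g_{\#U},\mu_n)+n^{-3/d}.$$
*Then*
$$\mathbb E\,W_1(\hat g_{\#U},\mu)\le C(\log n)^C\,n^{-2/(d+2)}.$$

One class serves the whole model. Take the trigonometric polynomials of degree at most $1/\delta$ in $\mathrm{Emb}_{K'}$, with $K'$ large. By the inequalities of Bernstein and Jackson, this class meets both hypotheses with a larger constant. The exact WGAN over it is therefore minimax optimal up to logarithmic factors.

The theorem also covers every subclass of $\mathrm{Emb}_K$ that is bounded in $C^{d+1}$ and contains $g^\star$. The tolerance $n^{-3/d}$ allows one to replace $U$ by a grid of $Cn^3$ points, so that evaluating the loss is a linear program.

#### 2.2.2. Smoother targets

The exact loss rewards a generator for shrinking a curved support. This bias limits the benefit of smoothness.

**Theorem 2.3.** *Let $d\ge3$ and let $g^\star\in\mathrm{Emb}_K$ take values in the unit sphere of $\mathbb R^p$. Let $\mathcal G$ be any class of bounded generators such that $t\mathcal G\subset\mathcal G$ for all $t\in(0,1)$. For every sample, every solution of (1.1) satisfies*
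$$W_1(\hat g_{\#U},\mu)\ge C^{-1}n^{-(2d+1)/d^2}.$$

Infinitely smooth such $g^\star$ exist when $p\ge d+2$. For $d\ge5$, the bound is polynomially larger than the minimax rate as soon as
$$\beta>\frac{d(d+1)}{d^2-4d-2}.$$
This threshold is below $3/2$ for $d\ge16$ and tends to $1$. So $\beta=1$ is the only smoothness in the range $\beta\ge 1$ of [SAL] for which these estimators can be optimal in all large dimensions.

#### 2.2.3. Targets with small reach

Let $\iota(u)=(e^{2\pi iu_j})_{j\le d}\in\mathbb R^{2d}$.

**Theorem 2.4.** *Let $d\ge3$. There exist $p$ and generators $g_n^\star:\mathbb T^d\to\mathbb R^p$, bounded in every $C^k$ uniformly in $n$, with the following property. If $\mu=(g^\star_n)_{\#U}$ and $\mathcal G$ contains $(\iota,0)$, then every solution of (1.1) satisfies*
$$\mathbb E\,W_1(\hat g_{\#U},\mu)\ge C^{-1}n^{-1/d}.$$

On the general push-forward model of [SAL], restricting the discriminator is thus a real improvement.

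### 2.3. Comparison with other works

**Unrestricted discriminators.**

- Schreuder, Brunel and Dalalyan (2021) obtain the rate $n^{-1/d}$ for (1.1), by comparison with the empirical measure. The rate that [SAL] quote from Liang (2021) is also that of the empirical measure.
- Bassetti, Bodini and Regazzini (2006) and Bernton et al. (2019) prove consistency of minimum Wasserstein estimators in parametric models. The latter also obtain a limit law on the real line.

We know of no published rate faster than $n^{-1/d}$ for (1.1) in such models with $d\ge3$.

**Minimax estimators.**

- Niles-Weed and Berthet (2022), Divol (2022) and Tang and Yang (2023) smooth the empirical measure. Tian and Shen (2026) fit a generator after adding Gaussian noise.
- [SAL] and Stéphanovitch (2024, 2025) use smaller or smoother classes of discriminators, together with interpolation inequalities.

| Reference | Data smoothed | Discriminator | $W_1$ rate for $\beta=1$, up to logarithms |
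|---|---|---|---|
| Schreuder et al. (2021) | no | all of $\mathrm{Lip}_1$ | $n^{-1/d}$ |
| Tang and Yang (2023) | yes | all of $\mathrm{Lip}_1$ | $n^{-2/(d+2)}$ |
| [SAL] | no | restricted | $n^{-2/(d+2)}$ |
| Theorem 2.2 ($d\ge16$) | no | all of $\mathrm{Lip}_1$ | $n^{-2/(d+2)}$ |

**Methods.** For the quadratic cost, random transport problems linearize to the Poisson equation (Ambrosio, Stra and Trevisan, 2019; Goldman, Huesmann and Otto, 2021). For $W_1$, the gradient of the potential gives only the direction of transport, and this linearization is unavailable.

We follow instead the strategy of quantitative stochastic homogenization. Variances are bounded by resampling, as in Gloria and Otto (2011), and local solutions are glued by a partition of unity, as in Fischer and Neukamm (2021). The truncation in Lemma 3.3 goes back to Stampacchia (1965). Lemmas 3.1 and 3.2 take the place of uniform ellipticity. They are related in spirit to the estimates of Kitagawa, Mérigot and Thibert (2019) for smooth costs.

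## 3. Preliminary tools

### 3.1. The scale of the sample

We change units so that the sample has density one. Put $\Lambda=1/h$ and write $X_i=g^\star(hY_i)$, with $Y_i$ independent and uniform on $[0,\Lambda)^d$. The points of $\mathcal Y=\{Y_i\}+\Lambda\mathbb Z^d$ are called *sites*. For $x,y,z\in\mathbb R^d$, set
$$G(x)=h^{-1}g^\star(hx),\qquad c(x,y)=|G(x)-G(y)|,\qquad c_z(x,y)=|\nabla G(z)(x-y)|.$$
The differential $\nabla G$ is $Kh$-Lipschitz. We call the costs $c_z$ *flat*.

The loss, the resolution and the target accuracy become
$$\mathcal W(g)=h^{-1}W_1(g_{\#U},\mu_n),\qquad R=\delta/h,\qquad \eta=\delta^2/h=hR^2=R^{1-d/2}.$$
For a $\Lambda$-periodic function $f$, let $\langle f\rangle$ be its average over a period, and let $\langle f\rangle_n=n^{-1}\sum_if(Y_i)$.

A *transport problem* consists of a cost $\mathsf c$ and a nonempty periodic set of sites. The cost is either $c$, with period $\Lambda$, or a flat cost, with some period in $[1,\Lambda]$. Each site receives the same mass, and the total mass in a period equals the volume of the period.

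By Kantorovich duality (Villani, 2009, Theorem 5.10), there are a periodic function $\varphi$, 1-Lipschitz for $\mathsf c$, and a map $T$ sending Lebesgue measure to the measure on the sites, such that almost everywhere
$$\varphi(x)-\varphi(Tx)=\mathsf c(x,Tx),\qquad\nabla\varphi(x)=\nabla_x\mathsf c(x,Tx).\tag{3.1}$$
A map can be used because Lebesgue measure has no atoms. We take it to commute with the periods. For the cost $c$ we always use the periodic copy of a site that is nearest to $x$, so that $\mathsf c(x,Tx)\ge|x-Tx|/K$ in all cases.

By (3.1), the *potential* $\varphi$ is unique once its mean is set to zero. From Section 4 on, $\phi$ and $T$ denote the potential and the map for the cost $c$ and the sites $\mathcal Y$. Thus
$$\mathcal W(g^\star)=\langle\phi\rangle-\langle\phi\rangle_n.$$

A set is *sparse* if each unit ball contains at most $(\log n)^3$ of its points.

### 3.2. Stability of potentials and of cells

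The first lemma says that a small duality gap determines the potential.

**Lemma 3.1.** *Let $T$ be any measurable map with values in a sparse set and with $\mathsf c(x,Tx)\ge|x-Tx|/K$. Let $\varphi$ be 1-Lipschitz for $\mathsf c$ and let $\varphi'$ be Lipschitz. Put $F=\varphi-\varphi'$ and*
$$b(x)=\mathsf c(x,Tx)+\varphi(Tx)-\varphi(x)+|\nabla_x\mathsf c(x,Tx)-\nabla\varphi'(x)|^2.$$
*If $\log\chi$ is 1-Lipschitz, then*
$$\int\chi\,\big(|\nabla F^{[1]}|^2+|F-F^{[1]}|^2\big)\lesssim\int\chi\,b.$$
*For periodic data, the same holds with $\chi=1$ and integrals over a period.*

The proof is in Appendix A.1. To pass to a scale $s\ge1$, write $F=F^{[1]}+(F-F^{[1]})$. This gives
$$|\nabla F^{[s]}(x)|^2\le Cs^{-d}\int_{B(x,s)}\big(|\nabla F^{[1]}|^2+|F-F^{[1]}|^2\big).\tag{3.2}$$
If $\chi$ varies by a bounded factor on balls of radius $s$, it also gives
$$\int\chi\,|F-F^{[s]}|^2\le Cs^2\int\chi\,\big(|\nabla F^{[1]}|^2+|F-F^{[1]}|^2\big).\tag{3.3}$$

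The second lemma says that a small gap determines the destination of the mass. Consider a problem with flat cost $c_z$. The *cell* of a site $y$ is $\{x:\varphi(x)=\varphi(y)+c_z(x,y)\}$. It is star-shaped about $y$. Distinct cells meet in null sets, so $T$ sends each cell to its site.

For $x$ in the cell of $y$, put $\tau(x)=1-|x-y|/\lambda$, where $\lambda$ is the length of the longest segment in the cell that starts at $y$ and passes through $x$. Dilating the cell shows that
$$|\{x\in\text{cell}:\tau(x)\le t\}|\le dt\,|\text{cell}|.\tag{3.4}$$
Finally, define
$$r(y)=1\vee\sup\big\{c_z(x,y):\ |\varphi(x)-\varphi(y)|>\tfrac12c_z(x,y)\big\},\qquad m=\tfrac{47}{15}.$$
The cell of $y$ lies within $c_z$-distance $r(y)$ of $y$.

**Lemma 3.2.** *Let $d\ge16$, and suppose that the cells have volume in $[1/2,2]$. For $x$ in the cell of $y$ and every site $y'$,*
$$c_z(x,y')+\varphi(y')-\varphi(x)\ge C^{-1}\min\big\{|y-y'|,\ \tau(x)\,r(y)^{-m}|y-y'|^2\big\}.$$

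The proof is in Appendix A.2. The exponent $m$ does not grow with $d$, and this is what makes high dimension favourable.

### 3.3. The influence of one observation

**Lemma 3.3.** *Consider two transport problems with the same cost and period, and with sparse sites. Suppose that their measures on the sites differ by at most $C$ in total variation per period. Then their potentials satisfy*
$$\|\varphi-\varphi'\|_{L^q(\mathrm{period})}\lesssim1,\qquad q=\frac d{d-2}.$$

The proof is in Appendix A.3. Up to logarithms, this is the integrability of the Green function of the Laplacian.

## 4. A two-scale expansion of the Wasserstein loss

In this section and the next, $d\ge16$.

### 4.1. Local flat problems

Choose $L\in[R^2/2,R^2]$ with $\Lambda/L$ an integer, and set
$$\ell=L(\log n)^2,\qquad S=\ell^{5/16},\qquad \theta=h\ell.$$
Then $3S\le R$, $\ \eta\le\theta\lesssim\eta$ and $S^m\lesssim L^{47/48}$.

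For $z\in L\mathbb Z^d$, let $Q_z$ be the cube of side $\ell$ centred at $z$, and let $N_z$ be the number of sites in it. Extend these sites $\ell$-periodically to a set $\mathcal Y_z$. Let $\phi_z,T_z,\tau_z,r_z$ be the objects of Section 3 for the sites $\mathcal Y_z$ and the cost $c_z$. If $N_z=0$, put $\phi_z=0$, $T_z=\mathrm{id}$ and $r_z=1$.

The law of $\mathcal Y_z$ is invariant under translations and point reflections. Hence
$$\mathbb E\phi_z=0,\quad\text{and the law of }T_zx-x\text{ is symmetric and does not depend on }x.\tag{4.1}$$

We glue the local potentials with the weights
$$\chi_z(x)=\frac{e^{-|x-z|/L}}{\sum_{z'}e^{-|x-z'|/L}},\qquad \psi=\sum_z\chi_z\phi_z.$$
The weights sum to one and satisfy $|\nabla\chi_z|\le2\chi_z/L$. The function $\psi$ is $\Lambda$-periodic and has expectation zero at every point.

**Proposition 4.1.**

*(a) For $1\le s\le\ell/4$ and all $x,z$,*
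$$\mathbb E\big\langle|(\phi-\mathbb E\phi)^{[s]}|^2\big\rangle+\mathbb E|\phi_z^{[s]}(x)|^2\lesssim s^{4-d}.$$

*(b) Partition $[0,\Lambda)^d$ into cubes $Q$ of side $s=2^{-j}\Lambda$. For every deterministic function $a$ with $|a|\le1$,*
$$\frac1n\sum_Q\mathbb E\Big|\int_Q\psi a\Big|\lesssim s^{2-d/2}.$$

*(c) For all $x,z$, we have $\mathbb E\,r_z(T_zx)^m\lesssim1$.*

**Proposition 4.2.** *The following event $\Omega$ has overwhelming probability. For every $z$, the set $\mathcal Y_z$ is sparse, $|N_z/\ell^d-1|\le\ell^{-d/2}\log n$, and*
$$|\phi_z(x)-\phi_z(y)|\le(\log n)^{-3}\,(S+|x-y|)\quad\text{for all }x,y.\tag{4.2}$$

Both are proved in Appendix B. Proposition 4.2 is the source of the restriction $d\ge16$. On $\Omega$, (4.2) implies
$$|x-T_zx|\le S,\qquad r_z\le S,\qquad \|\phi_z\|_\infty\le CL/\log n.\tag{4.3}$$

### 4.2. Gluing the local problems

We measure the departure of a pair $(x,y)$ from the local transport maps by
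$$\Gamma(x,y)=\eta\sum_z\chi_z(x)\,|y-T_zx|+|x-y|\,\mathbf 1_{\{|x-y|>S\}}.$$
Put $w=\mathbb E\phi$. The next theorem provides an almost optimal dual pair $(\Psi,\psi)$ that charges for every such departure.

**Theorem 4.3.** *There are random periodic functions $\Psi$ and $\mathcal E\ge0$, bounded by $n^C$, with the following properties.*

*(i) On $\Omega$, for almost every $x$ and every site $y$, taken in the copy nearest to $x$,*
$$c(x,y)\ge\Psi(x)-\psi(y)+C^{-1}\Gamma(x,y)-\mathcal E(x).$$

*(ii) $\ \mathbb E\big[\mathcal W(g^\star)-\langle\Psi\rangle+\langle\psi\rangle_n\big]\lesssim\eta^2$.*

*(iii) Each of the quantities*
$$\mathbb E\langle\mathcal E\rangle,\qquad\mathbb E\langle\Gamma(\cdot,T\cdot)\rangle,\qquad S^{-2}\,\mathbb E\langle(\Psi-\psi)^2\rangle,\qquad\big\langle|\nabla w^{[1]}|^2+|w-w^{[1]}|^2\big\rangle$$
*is $\lesssim\eta^2$.*

*Proof.* Call $z$ *close* to $x$ if $|x-z|\le\ell/4$. The other centres have negligible total weight on $B(x,S)$. All quantities below are bounded by powers of $n$. So these centres, and the complement of $\Omega$, contribute negligible amounts, which we do not display.

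Write $\langle\!\langle F_z\rangle\!\rangle=\langle\sum_z\chi_zF_z\rangle$. For families that are jointly periodic in $(z,x)$, we may equally sum over $z$ in one period, integrate over $x\in\mathbb R^d$, and divide by $n$.

**Step 1: two identities.** Define
$$u=w^{[R]},\qquad V_z=\phi-\phi_z-u,\qquad e_z=c-c_z.$$
The function $u$ is deterministic. For $x\ne y$ in $Q_z$, differentiating the two costs gives
$$|e_z(x,y)|\le C\theta|x-y|,\qquad|\nabla_xe_z|+|\nabla_ye_z|\le C\theta.\tag{4.4}$$

Introduce the nonnegative gaps
$$\Delta_z(x,y)=c_z(x,y)+\phi_z(y)-\phi_z(x),\qquad B_z(x)=c(x,T_zx)+\phi(T_zx)-\phi(x).$$
Since $\Delta_z(x,T_zx)=0$,
$$B_z(x)=e_z(x,T_zx)+V_z(T_zx)-V_z(x)+u(T_zx)-u(x).\tag{4.5}$$

Now set
$$H_z(x,y)=\chi_z(y)\big[e_z(x,y)-V_z(x)\big]+\tfrac12\big[\chi_z(y)-\chi_z(x)\big]\big[u(y)-u(x)\big],$$
$$\Psi(x)=\phi(x)-u(x)+\sum_zH_z(x,T_zx).$$
The last term of $H_z(x,y)$ sums to zero over $z$. Expanding the definitions therefore gives
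$$c(x,y)+\psi(y)-\Psi(x)=\sum_z\big[\chi_z(y)\Delta_z(x,y)+H_z(x,y)-H_z(x,T_zx)\big].\tag{4.6}$$

**Step 2: proof of (i).** Put
$$t_z(y)=L^{-1}\Big(|V_z(y)|+S\sup_{B(y,2S)}|\nabla u|\Big).$$
Let $z$ be close to $x$. We differentiate $H_z$ in $y$, using (4.4), and bound $|V_z(x)|$ by (4.5). This shows that $H_z(x,\cdot)$ is Lipschitz on $B(x,S)$, with constant at most
$$C\chi_z(x)\big(\theta+t_z(T_zx)+B_z(x)/L\big).\tag{4.7}$$
Taking $y=x$ in (4.6), we deduce that
$$|\Psi(x)-\psi(x)|\le CS\sum_z\chi_z(x)\big(\theta+t_z(T_zx)+B_z(x)/L\big).\tag{4.8}$$

Let $\omega_z=\min(1/\tau_z,n)$, and define
$$\mathcal E_z(x)=\omega_z(x)\big[\theta^2r_z(T_zx)^m+t_z(T_zx)^2S^m\big]+SB_z(x)/L.$$
We take $\mathcal E=C\sum_z\chi_z\mathcal E_z+n^{-1}$ on $\Omega$, with $C$ large, and $\mathcal E=0$ elsewhere.

Suppose first that $|x-y|\le S$. Then $y$ belongs to $\mathcal Y_z$ for every close $z$. Fix a constant $A\ge1$ and put $t=A(\theta+t_z(T_zx))$. We claim that
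$$t\,|y-T_zx|\le\Delta_z(x,y)+C_A\,\mathcal E_z(x).\tag{4.9}$$
The left side is at most $2tS$, and there are three cases.

- If $\tau_z(x)<1/n$, then $\omega_z(x)=n$, and (4.9) holds because $n\theta\ge S$.
- Otherwise, if the minimum in Lemma 3.2 is the quadratic term, (4.9) is Young's inequality.
- If the minimum is the linear term, (4.9) is immediate for $t\le C^{-1}$. For larger $t$, the quantity $t_z(T_zx)$ is bounded below, since $\theta\to0$. Then $2tS\le C_A\,t_z(T_zx)^2S$.

We have $\chi_z(y)\ge\chi_z(x)/2$ and $\theta\ge\eta$. For $A$ large, (4.7) and (4.9) show that the term of index $z$ in (4.6) is at least
$$\chi_z(x)\big[\eta|y-T_zx|-C\mathcal E_z(x)\big].$$
This proves (i) when $|x-y|\le S$.

Suppose now that $|x-y|>S$. By (4.2), (4.3) and $\sum_z|\nabla\chi_z|\le2/L$,
$$|\psi(y)-\psi(x)|\le C|x-y|/\log n.$$
By (4.8) and Young's inequality, $|\Psi(x)-\psi(x)|\le S/(4K)+\mathcal E(x)$. Since $c(x,y)\ge|x-y|/K$ and $\Gamma(x,y)\le2|x-y|$, (i) holds in this case too.

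**Step 3: the error in terms of the gap.** Let $D=\mathbb E\langle\!\langle B_z\rangle\!\rangle$ and $F_z=\phi-\phi_z$. Apply Lemma 3.1 with the cost $c$, the map $T_z$, the functions $\phi,\phi_z$ and the weight $\chi_z$. By (3.1) and (4.4),
$$\mathbb E\big\langle\!\big\langle|\nabla F_z^{[1]}|^2+|F_z-F_z^{[1]}|^2\big\rangle\!\big\rangle\lesssim D+\eta^2.\tag{4.10}$$
By (4.1), $\mathbb EF_z=w$ for every $z$. Jensen's inequality and (3.2) then give
$$\big\langle|\nabla w^{[1]}|^2+|w-w^{[1]}|^2\big\rangle+\Big\langle\sup_{B(\cdot,R)}|\nabla u|^2\Big\rangle\lesssim D+\eta^2.\tag{4.11}$$

Next, decompose
$$V_z=(F_z-F_z^{[R]})-\phi_z^{[R]}+(\phi-\mathbb E\phi)^{[R]}.$$
We use (3.3) and (4.10) for the first term, and Proposition 4.1(a) for the others. Since $R^{4-d}=R^2\eta^2$, we obtain
$$\mathbb E\langle\!\langle V_z^2\rangle\!\rangle\lesssim R^2(D+\eta^2).$$
By (4.5),
$$L\,t_z(T_zx)\le|V_z(x)|+B_z(x)+C\theta S+2S\sup_{B(x,R)}|\nabla u|.$$
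Since $B_z\le CS$, $\ S\le R$ and $R^2\le2L$, it follows that
$$\mathbb E\langle\!\langle t_z(T_z\cdot)^2\rangle\!\rangle\lesssim L^{-1}(D+\eta^2).\tag{4.12}$$

On each cell of $T_z$, the bracket in $\mathcal E_z$ is constant and $\chi_z$ varies by a bounded factor. By (3.4), the average of $\omega_z$ over a cell is at most $C\log n$. Proposition 4.1(c) and (4.12) now give
$$\mathbb E\langle\mathcal E\rangle\lesssim\eta^2+S^mL^{-1}(D+\eta^2)\lesssim\eta^2+L^{-1/48}D.\tag{4.13}$$

**Step 4: the gap in terms of the error.** Multiplying (4.5) by $\chi_z(T_zx)$ gives
$$\chi_z(T_zx)B_z(x)=H_z(x,T_zx)+(\chi_zV_z)(T_zx)+k_z(x,T_zx),\tag{4.14}$$
where $k_z(x,y)=\frac12[\chi_z(x)+\chi_z(y)][u(y)-u(x)]$. We sum over $z$, average over $x$, and examine the three terms.

The first term gives $\langle\Psi-\phi+u\rangle$.

For the second term,
$$\int(\chi_zV_z)(T_zx)\,dx=\frac{\ell^d}{N_z}\sum_{y\in\mathcal Y_z}(\chi_zV_z)(y).$$
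The sets $\mathcal Y_z$ and $\mathcal Y$ agree on $Q_z$. So this term gives $\langle\phi-\psi-u\rangle_n+\varepsilon$, where $\varepsilon$ comes from replacing $\ell^d/N_z$ by one. By Proposition 4.2 and (4.12),
$$\mathbb E|\varepsilon|\lesssim L^{1-d/2}\,\mathbb E\langle\!\langle t_z(T_z\cdot)\rangle\!\rangle\lesssim\eta^2+L^{-1}D.\tag{4.15}$$

The third term has expectation zero. Indeed, $k_z$ is deterministic and antisymmetric, so $a\mapsto\int k_z(x,x+a)\,dx$ is odd, and (4.1) applies.

Since also $\mathbb E\langle u\rangle_n=\langle u\rangle$, we conclude that
$$\mathbb E\Big\langle\sum_z\chi_z(T_z\cdot)B_z\Big\rangle=\mathbb E\big[\langle\Psi\rangle-\langle\psi\rangle_n-\mathcal W(g^\star)\big]+\mathbb E\varepsilon.\tag{4.16}$$
The left side is at least $D/2$. We bound the right side by averaging (i) with $y=Tx$. Together with (4.13) and (4.15), this yields
$$D+\mathbb E\langle\Gamma(\cdot,T\cdot)\rangle\le C\big(\mathbb E\langle\mathcal E\rangle+\mathbb E|\varepsilon|\big)\lesssim\eta^2+L^{-1/48}D.$$

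As $L$ grows like a power of $n$, the last term is absorbed. Hence $D+\mathbb E\langle\Gamma(\cdot,T\cdot)\rangle\lesssim\eta^2$. Statement (ii) follows from (4.15) and (4.16), whose left side is nonnegative. The rest of (iii) follows from (4.8) and (4.11)–(4.13). ∎

## 5. Optimality of the exact WGAN

### 5.1. From generators to densities

Theorem 4.3 concerns transport within $\mathcal M=g^\star(\mathbb T^d)$, whereas a candidate lives on another manifold. We compare the two by projection. Let $\Pi$ be the nearest point projection onto $\mathcal M$, and put $J_g=\det(\nabla g^\top\nabla g)^{1/2}$. Let $\mathcal F$ be the set of functions on $\mathbb T^d$ of the form $J_{g^\star}\cdot(\rho\circ g^\star)-1$, where $\rho:\mathbb R^p\to\mathbb R$ satisfies
$$\|\rho\|_\infty\le C,\qquad\|\nabla^k\rho\|_\infty\le C\delta^{1-k}\quad(1\le k\le d),\tag{5.1}$$
for a sufficiently large $C$.

**Lemma 5.1.** *Let $g$ belong to a regular class, and suppose that its image lies within distance $C^{-1}$ of $\mathcal M$. Then $(g^\star)^{-1}\Pi g(U)$ has a density $1+f_0+f_1$ on $\mathbb T^d$, bounded by $C$, where $f_0\in\mathcal F$ and*
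$$\int|f_1|\lesssim\int\operatorname{dist}(g(u),\mathcal M)\,du+n^{-2}.$$

We identify functions on $\mathbb T^d$ with $\Lambda$-periodic functions through $u=hx$. The elements of $\mathcal F$ are then bounded and $Ch$-Lipschitz.

**Lemma 5.2.** *We have $\ \mathbb E\sup_{f_0\in\mathcal F}|\langle\psi f_0\rangle|\lesssim\eta^2$.*

These two lemmas are proved in Appendix C.

### 5.2. Proof of Theorem 2.2

**The loss of $\bar g$.** Put $v(x)=h^{-1}(\bar g-g^\star)(hx)$. Then $|v|\le K\eta$ and $\nabla v$ is $2Kh$-Lipschitz, so $|\nabla v|\le C\sqrt{h\eta}\le C\eta$. Write $v=\nabla G\,v_1+v_2$, with $v_2$ normal to the range of $\nabla G$. Then $|v_1|+|\nabla v_1|+|v_2|\le C\eta$.

We use the elementary inequality
$$|a+b|\le|a|+\frac{a\cdot b}{|a|}+\frac{|b|^2}{2|a|}\tag{5.2}$$
with $a=G(x)-G(Tx)$ and $b=v(x)$. The normal component of $a$ is at most $Ch\,c(x,Tx)^2$. By (3.1),
$$\mathcal W(\bar g)\le(1+Ch\eta)\,\mathcal W(g^\star)+\langle v_1\cdot\nabla\phi\rangle+C\eta^2\big\langle\operatorname{dist}(\cdot,\mathcal Y)^{-1}\big\rangle.$$

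The last average is at most $C$, because the points within distance $t$ of $\mathcal Y$ fill a fraction at most $Ct^d$ of space. Also $\mathbb E\mathcal W(g^\star)\le C$ by Dudley (1969). Finally, Theorem 4.3(iii) gives
$$\mathbb E\langle v_1\cdot\nabla\phi\rangle=\langle v_1\cdot\nabla w^{[1]}\rangle-\big\langle(w-w^{[1]})\operatorname{div}v_1\big\rangle\lesssim\eta^2.$$
Combining these bounds with Theorem 4.3(ii),
$$\mathbb E\big[\mathcal W(\bar g)-\langle\Psi\rangle+\langle\psi\rangle_n\big]\lesssim\eta^2.\tag{5.3}$$

**The loss of $\hat g$.** By the bounded differences inequality, $\Omega'=\Omega\cap\{\mathcal W(g^\star)\le C\}$ has overwhelming probability. The error $W_1(\hat g_{\#U},\mu)$ is always at most $C$, so we may work on $\Omega'$.

On this event $\mathcal W(\hat g)\le\mathcal W(\bar g)+h^2\le C$, and hence $W_1(\hat g_{\#U},\mu)\le Ch$. The function $\operatorname{dist}(\hat g(\cdot),\mathcal M)$ is Lipschitz and has integral at most $Ch$. Its maximum is therefore at most $Ch^{1/(d+1)}$, and Lemma 5.1 applies to $\hat g$. Write $f=f_0+f_1$.

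Let $\pi$ be an optimal coupling of $\xi=h^{-1}\hat g(U)$ with a uniformly chosen site $y$. Let $G(x)$ be the projection of $\xi$ on the image of $G$, so that $x$ has density $1+f$ with respect to the uniform law. Put
$$\zeta=|\xi-G(x)|,\qquad Z=\int\zeta\,d\pi,\qquad W=\sup_{a}\,\langle af\rangle,$$
where $a$ ranges over periodic 1-Lipschitz functions. Then $W_1(\hat g_{\#U},\mu)\le h(Z+KW)$. It remains to show that $W$ and $Z$ have expectation $\lesssim\eta$ on $\Omega'$.

Since $\xi-G(x)$ is normal, $|\xi-G(y)|^2\ge c^2+\zeta^2-Ch\zeta c^2$, where $c=c(x,y)$. Consequently
$$|\xi-G(y)|\ge c+\frac{\zeta^2}{2(c+\zeta)}-Ch\zeta c.$$
We have $\int(c+\zeta)\,d\pi\le3\mathcal W(\hat g)\le C$. By Cauchy–Schwarz, the middle term has integral at least $C^{-1}Z^2$. Moreover $c\le K(S+\Gamma)$ and $h\zeta\to0$ uniformly. So the last term contributes at most $C\eta Z+o(1)\int\Gamma\,d\pi$.

We now bound $c$ from below by Theorem 4.3(i), and use $\mathcal W(\hat g)\le\mathcal W(\bar g)+h^2$. This gives
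$$C^{-1}\Big(Z^2+\int\Gamma\,d\pi\Big)\le\big[\mathcal W(\bar g)-\langle\Psi\rangle+\langle\psi\rangle_n\big]+h^2+C\langle\mathcal E\rangle+C\eta Z+|\langle\Psi f\rangle|.\tag{5.4}$$

**Control of $W$.** For every periodic 1-Lipschitz function $a$,
$$\langle af\rangle=\int\big[a(Tx)-a(y)\big]\,d\pi+\big\langle(a-a\circ T)f\big\rangle.$$
We have $\eta|y-Tx|\le\Gamma(x,y)+\Gamma(x,Tx)$ and $|x-Tx|\le S+\Gamma(x,Tx)$. Since $f$ is bounded,
$$\eta W\le\int\Gamma\,d\pi+C\langle\Gamma(\cdot,T\cdot)\rangle+\eta S\langle f^2\rangle^{1/2}.\tag{5.5}$$

Lemma 5.1 gives $\langle|f_1|\rangle\lesssim h(Z+\eta)$. As $f_0$ is $Ch$-Lipschitz and $hS^2\le\eta$,
$$S^2\langle f^2\rangle=S^2\big(\langle f_0f\rangle+\langle f_1f\rangle\big)\lesssim\eta\,(W+Z+\eta).\tag{5.6}$$
Finally, $\|\psi\|_\infty\le L$ and $hL\le\eta$, so
$$|\langle\Psi f\rangle|\lesssim|\langle\psi f_0\rangle|+\eta(Z+\eta)+\langle(\Psi-\psi)^2\rangle^{1/2}\langle f^2\rangle^{1/2}.\tag{5.7}$$

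**Conclusion.** Set $W=Z=0$ outside $\Omega'$, and let $A=\mathbb E(W+Z)+\eta$. We combine (5.4)–(5.7) and take expectations, using (5.3), Theorem 4.3(iii) and Lemma 5.2. We find
$$\mathbb EZ^2+\eta\,\mathbb EW\lesssim\eta^2+\eta\,\mathbb EZ+\eta^{3/2}A^{1/2}.$$
Young's inequality absorbs the term $\eta\,\mathbb EZ$. Since $\eta Z\le Z^2+\eta^2$, we obtain $\eta A\lesssim\eta^2+\eta^{3/2}A^{1/2}$, and so $A\lesssim\eta$. Therefore
$$\mathbb E\,W_1(\hat g_{\#U},\mu)\lesssim h\eta=n^{-2/(d+2)}.\qquad∎$$

## 6. Limits of the exact WGAN

In this section we use the original units, and write $\hat\mu=\hat g_{\#U}$.

### 6.1. Proof of Theorem 2.3

Put $\varepsilon=W_1(\hat\mu,\mu)$, and let $A_r$ be the set of points within distance $r$ of the sample. Since $g^\star$ is bi-Lipschitz, $\mu(A_r)\le Cnr^d$. It follows that
$$W_1(\hat\mu,\mu_n)\ge C^{-1}h-\varepsilon,\qquad\hat\mu(A_r)\le Cnr^d+\varepsilon/r.$$

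Let $\pi$ be an optimal coupling of $\hat\mu$ and $\mu_n$. Since $(1-t)\hat g\in\mathcal G$, the right derivative at $0$ of $t\mapsto\int|(1-t)x-y|\,d\pi$ is nonnegative.

Fix $r\le1$, and recall that $|y|=1$. If $|x-y|>r$, the derivative of the integrand is
$$-\frac{|x-y|}2+\frac{1-|x|^2}{2|x-y|}\le-\frac{|x-y|}2+\frac{\big|1-|x|\big|}r.$$
If $|x-y|\le r$, it is at most $|x|\le3-|x-y|/2$.

Because $\mu$ lives on the sphere, $\int|1-|x||\,d\hat\mu\le\varepsilon$. Integrating the two bounds gives
$$\tfrac12(C^{-1}h-\varepsilon)\le\tfrac12W_1(\hat\mu,\mu_n)\le4\varepsilon/r+Cnr^d.$$
Take $r$ to be a small multiple of $h^{1+1/d}$. Then the last term is absorbed on the left, and $\varepsilon\ge C^{-1}h^{2+1/d}$. ∎

### 6.2. Proof of Theorem 2.4

The target will consist of many nearby sheets, and the loss will prefer a single sheet placed between them.

Let $C_0$ be such that the empirical measure of $n$ points from $\iota_{\#U}$ has expected $W_1$ error at most $C_0h$. Put $A=10C_0$, and fix an integer $k\ge20A^d$.

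Take $4k$ smooth bumps on $\mathbb T^1$ with no common zero, each supported in an arc of length less than $1/(2k)$. Normalizing gives a smooth map $b:\mathbb T^1\to\mathbb R^{4k}$ with $|b|=1$, such that $b(s)\perp b(t)$ when $|s-t|\ge1/(2k)$. Define
$$g_n^\star(u)=\big(\iota(ku_1,u_2,\dots,u_d),\ Ah\,b(u_1)\big).$$
The first component has law $\iota_{\#U}$. Comparing $\hat g$ with $(\iota,0)$ therefore gives
$$\mathbb E\,W_1(\hat\mu,\mu_n)\le C_0h+Ah=1.1Ah.$$

Fix $u$, and suppose that $|g_n^\star(u)-g_n^\star(v)|<\sqrt2Ah$. Then $b(u_1)$ and $b(v_1)$ are not orthogonal, so $|u_1-v_1|<1/(2k)$. The map $\iota$ expands distances by a factor of at least $4$. Hence $k|u_1-v_1|$ and all the other $|u_j-v_j|$ are at most $Ah/2$.

Such points $v$ fill a volume at most $(Ah)^d/k\le1/(20n)$. So, with probability at least $0.95$, no observation lies within $\sqrt2Ah$ of $g_n^\star(u)$. Averaging over $u$ gives $\mathbb E\,W_1(\mu,\mu_n)\ge1.3Ah$. By the triangle inequality, $\mathbb E\,W_1(\hat\mu,\mu)\ge0.2Ah$. ∎

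## Discussion

An unrestricted discriminator separates every smooth law from the sample by a margin of order $n^{-1/d}$. On a regular manifold of high dimension, this margin is almost the same for all good generators. Limiting the resolution of the generator is then enough to reach the minimax rate for $\beta=1$. Restricting the discriminator remains useful when the target is smoother, because the exact loss shrinks curved supports, and when the reach is small, because it merges nearby sheets.

Several cases are not settled here. The upper bound does not cover $3\le d\le15$; the main obstacle is the bound on the length of transport segments in Proposition 4.2. It also does not cover the variant of (1.1) with only $n$ latent points, since Lemma 3.2 uses the continuity of the generated law. For very smooth targets, our bounds leave the interval between $n^{-(2d+1)/d^2}$ and $n^{-2/(d+2)}$, and we conjecture that the true order is $n^{-2/d}$. Finally, the results concern minimizers of the loss, and make no claim about the algorithms used to find them.

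## Appendix A. Proofs of the tools of Section 3

### A.1. Proof of Lemma 3.1

Write
$$b_0(x)=\mathsf c(x,Tx)+\varphi(Tx)-\varphi(x)\ge0,\qquad e(x)=\nabla_x\mathsf c(x,Tx).$$
By the Lipschitz property of $\varphi$ and (5.2), for all $v$,
$$\varphi(x+v)\le\varphi(Tx)+\mathsf c(x+v,Tx)\le\varphi(x)+b_0(x)+e(x)\cdot v+H(x)|v|^2,$$
where $H(x)=C(1+|x-Tx|^{-1})$. Sparsity gives $H^{[s]}\lesssim1/s$ for $s\le1$.

Convolve this inequality in $x$. Since $\|\nabla^2\varphi^{[s]}\|_\infty\le C/s$, we get
$$(\nabla\varphi^{[s]}-e^{[s]})\cdot v\le b_0^{[s]}+(H^{[s]}+C/s)|v|^2.$$
Optimizing in $v$ yields the pointwise bound $|\nabla F^{[s]}|^2\lesssim b^{[s]}/s$. Hence
$$\int\chi|\nabla F^{[s]}|^2\lesssim s^{-1}\int\chi b\qquad(s\le1).$$
The case $s=1$ is the first half of the claim.

For the second half, compare both $F^{[s]}$ and $F^{[s/2]}$ with $(F^{[s]})^{[s/2]}$. In $L^2(\chi)$,
$$\|F^{[s]}-F^{[s/2]}\|\le Cs\big(\|\nabla F^{[s]}\|+\|\nabla F^{[s/2]}\|\big)\lesssim s^{1/2}\Big(\int\chi b\Big)^{1/2}.$$
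Summing over $s=2^{-j}$ completes the proof. ∎

### A.2. Proof of Lemma 3.2

After a linear change of variables, the cost is Euclidean and the cells have volume at least $C^{-1}$. Take $y=0$, and put
$$r=r(0),\qquad D=|y'|,\qquad \gamma=\varphi(y')-\varphi(0).$$
The gap to be bounded is $\Delta=|x-y'|+\gamma-|x|$.

If $D\ge8r$, then $|\gamma|\le D/2$ and $|x|\le r$. So $\Delta\ge D/2-2r\ge D/4$. From now on assume $0<D<8r$.

Write $x=t\omega$ with $|\omega|=1$. Then
$$\Delta\cdot\big(|x-y'|+t-\gamma\big)=D^2-\gamma^2-2t(\omega\cdot y'-\gamma).$$
On the segment of the cell in direction $\omega$, the second factor on the left lies in $[0,Cr]$. The right side is affine in $t$ and nonnegative at the end of the segment. Hence
$$\Delta\ge\frac{\tau(x)(D^2-\gamma^2)}{Cr}\ge\frac{\tau(x)\,\varepsilon D^2}{Cr},\qquad\text{where }|\gamma|=(1-\varepsilon)D.\tag{A.1}$$

It remains to bound $\varepsilon$ from below. A point $x'$ in the cell of $y'$ satisfies
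$$|x'-y'|=\varphi(x')-\varphi(y')\le r+|x'|/2+D.$$
So both cells have radius at most $Cr$.

Call the two sites $a$ and $b$, with $\varphi(b)\ge\varphi(a)$. Every $x'$ in the cell of $b$ satisfies $|x'-a|\ge|x'-b|+(1-\varepsilon)D$. Let $s=|x'-b|$, and let $\alpha$ be the angle between $x'-b$ and $b-a$. Squaring gives $s(1-\cos\alpha)\le\varepsilon(s+D)$, and therefore $s^2\sin^2\alpha\le C\varepsilon r^2$.

The cell of $b$ thus lies in a cylinder of volume $Cr^d\varepsilon^{(d-1)/2}$. Its volume is bounded below, so $\varepsilon\ge C^{-1}r^{-2d/(d-1)}$. Insert this in (A.1), and note that $1+2d/(d-1)\le m$ for $d\ge16$. ∎

### A.3. Proof of Lemma 3.3

All integrals and volumes are taken in one period. Let $T,T'$ be the two maps, let $F=\varphi'-\varphi$, and let $a$ be a median of $F$. For $t>0$, put $V=\min((F-a)_+,t)$. The functions
$$\varphi+V=\min\big(\max(\varphi,\varphi'-a),\varphi+t\big),\qquad\varphi'-V=\max\big(\min(\varphi',\varphi+a),\varphi'-t\big)$$
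are 1-Lipschitz for the cost. By (3.1), this forces $V\circ T'\le V\le V\circ T$. Consequently
$$\int(V\circ T-V)\le\int(V\circ T-V\circ T')\le Ct.$$

Apply Lemma 3.1 to $\varphi+V$ and $\varphi$, for which $b=V\circ T-V$. We obtain
$$\|\nabla V^{[1]}\|_2^2+\|V-V^{[1]}\|_2^2\lesssim t.$$
Let $\bar V$ be the mean of $V$. The Sobolev inequality on the torus is scale invariant, and gives $\|V^{[1]}-\bar V\|_{2q}^2\lesssim t$. By Markov's inequality,
$$|\{|V-\bar V|\ge t/2\}|\lesssim t^{-1}+t^{-q}.$$

This set contains $\{V=0\}$ or $\{V=t\}$, and the first is at least as large as the second. So the same bound holds for $\{F\ge a+t\}$. Exchanging the two problems gives
$$|\{|F-a|\ge t\}|\lesssim t^{-1}+t^{-q}.$$

Since $F$ is Lipschitz, it is within $C$ of each of its extreme values on a set of volume at least $C^{-1}$. Hence $\|F-a\|_\infty\lesssim1$. Integrate the tail bound from $t=1/n$ to this maximum, and use that a period has volume at most $n$. This gives $\|F-a\|_q\lesssim1$. As $F$ has mean zero, $\|F\|_q\le2\|F-a\|_q$. ∎

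## Appendix B. Proofs for the local problems

Chernoff's bound and a union bound show that, with overwhelming probability, $\mathcal Y$ and all the $\mathcal Y_z$ are sparse and the bounds on $N_z$ in Proposition 4.2 hold.

### B.1. Proof of Proposition 4.1

A superscript $(i)$ means that $Y_i$ has been replaced by an independent copy. This changes the measure on $\mathcal Y$ by at most $2$ in total variation per period. It affects the problem at $z$ only if one of the two points falls in $Q_z$ modulo $\Lambda$. That event has probability at most $2\ell^d/n$, and occurs for at most $C(\log n)^{2d}$ centres in a period. When it occurs, the measure on $\mathcal Y_z$ changes by at most $C$, outside an event of negligible probability.

By Lemma 3.3 and the exponential decay of $\chi_z$,
$$\sum_i\mathbb E\|\phi-\phi^{(i)}\|_q^2+\sum_i\mathbb E\|\psi-\psi^{(i)}\|_q^2\lesssim n,\qquad\sum_i\mathbb E\|\phi_z-\phi_z^{(i)}\|_q^2\lesssim\ell^d,$$
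with each norm taken over the relevant period. We use the Efron–Stein inequality in a Hilbert space:
$$\mathbb E\|\Theta-\mathbb E\Theta\|^2\le\tfrac12\sum_i\mathbb E\|\Theta-\Theta^{(i)}\|^2.$$

(a) Young's inequality gives $\|F^{[s]}\|_2\le Cs^{2-d/2}\|F\|_q$. Apply Efron–Stein to $\phi^{[s]}$ and to $\phi_z^{[s]}$. For the latter, stationarity turns the spatial average into a pointwise bound.

(b) By Hölder's inequality and $q\le2$,
$$\sum_Q\Big|\int_QFa\Big|^2\le s^4\sum_Q\|F\|_{L^q(Q)}^2\le s^4\|F\|_q^2.$$
Since $\mathbb E\psi=0$, Efron–Stein gives $\sum_Q\mathbb E|\int_Q\psi a|^2\lesssim ns^4$. There are $ns^{-d}$ cubes, and the claim follows from Cauchy–Schwarz.

(c) We always have $r_z\le C\ell$. Suppose that $r_z(T_zx)\in(s,2s]$ with $s\ge C$. Then $|\phi_z|>s/4$ at some point within distance $Cs$ of $x$. Since $\phi_z$ is Lipschitz, $|\phi_z^{[s/C]}|\ge s/8$ on a ball of radius $s/C$ around that point. By (a) and Markov's inequality, this has probability $\lesssim s^{2-d}$. Sum over dyadic $s$, using $m<d-2$. ∎

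### B.2. Proof of Proposition 4.2

It remains to prove (4.2), and it suffices to do so for one $z$. Condition on $N_z=N\in[\ell^d/2,2\ell^d]$. The configuration $\mathbf y=(y_1,\dots,y_N)$ is then uniform on $Q_z^N$.

Let $P(a)$ be the statement that (4.2) holds with overwhelming probability when $S$ is replaced by $\ell^a$. The statement $P(2)$ is trivial. We prove that
$$P(a)\ \Longrightarrow\ P(a')\qquad\text{whenever }(4+ma)/d<a'<1.\tag{B.1}$$
The fixed point of this recursion is $4/(d-m)\le60/193<5/16$. So finitely many applications give the proposition.

Assume $P(a)$. Let $\mathcal A$ be the set of sparse configurations that satisfy the corresponding bound and whose sites are at mutual distance at least $1/(C\ell)$. For $C$ large, the expected number of closer pairs is small, so $\mathbb P(\mathcal A)\ge3/4$. On $\mathcal A$ we have $r\le\ell^a$ at all sites.

**Moving the sites.** Let $\mathbf y\in\mathcal A$, and let $\mathbf y'=\mathbf y+\mathbf v$ be any configuration of distinct points. Denote their potentials by $\varphi,\varphi'$ and their cells by $E_k,E_k'$, indexing periodic copies consistently. Define $i=i(x)$ and $j=j(x)$ by $x\in E_i\cap E_j'$. Consider the nonnegative gaps
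$$\Delta(x)=c_z(x,y_j)+\varphi(y_j)-\varphi(x),\qquad\Delta'(x)=c_z(x,y_i')+\varphi'(y_i')-\varphi'(x).$$

All cells have the same volume. So the values of the potentials at the sites cancel when $\Delta+\Delta'$ is integrated over a period. What remains is
$$\int(\Delta+\Delta')=\int\big[c_z(x,y_j)-c_z(x,y_j')\big]-\big[c_z(x,y_i)-c_z(x,y_i')\big].$$
The integrand vanishes where $i=j$. With $\alpha_k=|E_k\setminus E_k'|=|E_k'\setminus E_k|$, this gives
$$\int\Delta\le C\sum_k|v_k|\,\alpha_k.$$

Where $i\ne j$, Lemma 3.2 gives $\Delta\ge C^{-1}\ell^{-2-ma}\tau$. By (3.4), the integral of $\tau$ over a subset of a cell of volume $\alpha$ is at least $\alpha^2/C$. Hence
$$\int\Delta\ge C^{-1}\ell^{-2-ma}\sum_k\alpha_k^2.$$
By Cauchy–Schwarz, the last two displays imply $\int\Delta\le C\ell^{2+ma}|\mathbf v|^2$.

Apply Lemma 3.1 to $\varphi$, $\varphi'$ and the map $x\mapsto y_{j(x)}$. The gradient term in $b$ is at most $C|v_j|^2/|x-y_j|^2$, whose integral over $E_j'$ is at most $C|v_j|^2$. By (3.2), for every $x$ and $1\le s\le\ell/4$,
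$$|\nabla(\varphi-\varphi')^{[s]}(x)|\lesssim s^{-d/2}\ell^{1+ma/2}|\mathbf v|.\tag{B.2}$$

**Concentration.** The uniform law on $Q_z^N$ is an $\ell$-Lipschitz image of a standard Gaussian law. By Gaussian concentration (Ledoux, 2001), a random configuration lies within distance $\ell\log n$ of any given set of probability at least $1/4$, with overwhelming probability.

By reflection about $x$, each coordinate of $\nabla\phi_z^{[s]}(x)$ has a symmetric law. Intersect $\mathcal A$ with the event that this coordinate is nonpositive, and separately with the event that it is nonnegative. Both sets have probability at least $1/4$. Thus (B.2) shows that, with overwhelming probability,
$$|\nabla\phi_z^{[s]}(x)|\lesssim s^{-d/2}\ell^{2+ma/2}.$$

Choose $s=\ell^{a''}$ with $(4+ma)/d<a''<a'$. The right side is then a negative power of $\ell$. A union bound over a unit grid, together with $\|\nabla^2\phi_z^{[s]}\|_\infty\le C/s$, gives $\|\nabla\phi_z^{[s]}\|_\infty\le(\log n)^{-3}$. Since $\|\phi_z-\phi_z^{[s]}\|_\infty\le Ks$, this proves $P(a')$ and hence (B.1). ∎

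## Appendix C. Proofs of the lemmas of Section 5

### C.1. Proof of Lemma 5.1

Put $\mathcal N=g(\mathbb T^d)$ and $\zeta=\operatorname{dist}(\cdot,\mathcal M)$.

**Extension of the density.** The density of $g_{\#U}$ on $\mathcal N$ is $(1/J_g)\circ g^{-1}$. Fix $u_0$, and let $A$ be the pseudo-inverse of $\nabla g(u_0)$. On a ball of radius $C^{-1}$ around $u_0$, the map $\Phi=A(g-g(u_0))$ satisfies $\|\nabla\Phi-I\|\le1/2$. Since $g$ is bi-Lipschitz, the function
$$x\mapsto(1/J_g)\circ\Phi^{-1}\big(A(x-g(u_0))\big)$$
extends the density to an ambient ball of radius $C^{-1}$ around $g(u_0)$. By Definition 2.1 and the chain rule, it satisfies (5.1) on that ball. Gluing a bounded number of these functions with a smooth partition of unity gives an extension $\rho$ that satisfies (5.1) on $\mathbb R^p$.

**Distortion of the projection.** Let $P_a$ be the projection onto the normal space of $\mathcal M$ at $a$. For $a,a'\in\mathcal M$,
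$$|P_a(a'-a)|\le C|a'-a|^2,\qquad\|P_a-P_{a'}\|\le C|a'-a|.$$
Take $x,x'\in\mathcal N$, with nearest points $a,a'\in\mathcal M$. Since $x-a$ and $x'-a'$ are normal,
$$(x'-x)\cdot(a'-a)\ge\big(1-C\zeta(x)-C\zeta(x')\big)|a'-a|^2,\tag{C.1}$$
$$|(I-P_a)(x'-x)|\le\big(1+C\zeta(x')\big)|a'-a|.\tag{C.2}$$
By (C.1), $\Pi$ is well defined and 2-Lipschitz on $\mathcal N$.

Let $\alpha(x)$ be the norm of $P_a$ restricted to the tangent space of $\mathcal N$ at $x$. For $x=g(u)$ and $x'=g(u+v)$, Taylor's formula gives
$$|P_a\nabla g(u)v|\le\zeta(x)+\zeta(x')+C|v|^2.$$
Let $\zeta_r(u)$ be the average of $\zeta\circ g$ on $B(u,r)$. Averaging over $|v|\le r$ yields $\alpha r\le C(\zeta+\zeta_r+r^2)$. We choose for $r$ a dyadic number comparable to a small multiple of $\alpha$, and obtain $\alpha^2\le C(\zeta+\zeta_r)$.

In particular, $\alpha$ is uniformly small. Where $\alpha\ge1/n$, only $C\log n$ values of $r$ occur. Hence
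$$\int\alpha^2\circ g\le n^{-2}+C\log n\int\zeta\circ g.\tag{C.3}$$

We also have $|P_a(x'-x)|\le(\alpha(x)+C|x'-x|)|x'-x|$. Together with (C.2), this shows that $|a'-a|\ge|x'-x|/2$ for nearby $x,x'$. Two points with the same projection are nearby, so $\Pi$ is injective on $\mathcal N$. By invariance of domain, it maps $\mathcal N$ onto $\mathcal M$.

Letting $x'\to x$ in (C.1) and (C.2), we see that the Jacobian of $\Pi:\mathcal N\to\mathcal M$ is $1+O(\zeta+\alpha^2)$ almost everywhere. By the area formula, and since $\rho$ is Lipschitz, the density of $\Pi g(U)$ at $a=\Pi x$ is
$$\rho(a)+O\big(\zeta(x)+\alpha(x)^2\big).$$
Pulling this back by $g^\star$ and using (C.3) proves the lemma. ∎

### C.2. Proof of Lemma 5.2

In the units of Section 3, $f_0=J\cdot(\rho\circ G)-1$. Here $J$ is deterministic and bounded, $|\rho|\le C$, and $\|\nabla^k\rho\|_\infty\le ChR^{1-k}$ for $1\le k\le d$.

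For $s=2^{-j}\Lambda$, put $b_s=hs\min(1,s/R)^{d-1}$. On each dyadic cube $Q$ of side $s$ and centre $x_Q$, take the Taylor polynomial of $\rho$ at $G(x_Q)$. Use degree $0$ if $s>R$, and degree $d-1$ if $s\le R$. This polynomial is within $Cb_s$ of $\rho$ on $B(G(x_Q),Cs)$. Composing with $G$ defines a function $\rho_s$, which converges uniformly to $\rho\circ G$ as $s\to0$. Set $\rho_{2\Lambda}=0$.

On $Q$, the difference $\rho_s-\rho_{2s}$ is a polynomial of degree less than $d$ in $(G-G(x_Q))/s$. By equivalence of norms on polynomials, its coefficients are at most $Cb_s$. The monomials, multiplied by $J$, are bounded and deterministic. We apply Proposition 4.1(b) to each monomial, and also to the constant $-1$ with $s=\Lambda$. This gives
$$\mathbb E\sup_{f_0\in\mathcal F}|\langle\psi f_0\rangle|\lesssim\sum_sb_s\,s^{2-d/2}.$$
Since $d>6$, the terms decay geometrically on both sides of $s=R$. The sum is therefore at most $ChR^{3-d/2}=C\eta^2$. ∎
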